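# A short proof that the Majorana number classifies σ-local pure states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazhar and Shapiro proved that two parity-invariant, σ-local pure states of a fermionic chain are joined by a symmetric local automorphism path if and only if their Majorana numbers agree. Their proof builds an equivariant version of the Kishimoto–Ozawa–Sakai homogeneity theorem. We give a direct proof from Kadison's transitivity theorem and finite-dimensional linear algebra, treating both values of the index at once. The proof also shows that the path can be taken to be an inner path composed with two layers of symmetric gates.

## 1. The theorem

### Setting

Let $\Xi$ be an anti-unitary involution on $\ell^2(\mathbb Z)\otimes\mathbb C^{2N}$ commuting with the position operator. The self-dual CAR algebra $\mathcal A$ is generated by elements $B(\psi)$, linear in $\psi$, subject to
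$$B(\psi)^*=B(\Xi\psi),\qquad \{B(\psi)^*,B(\varphi)\}=\langle\psi,\varphi\rangle 1 .$$
It is a simple C\*-algebra. Define commuting involutive automorphisms by $\theta B(\psi)=-B(\psi)$ and $\sigma B(\psi)=B(\Sigma\psi)$, where $\Sigma=-1$ on the sites $x\le0$ and $\Sigma=1$ on the sites $x>0$. An element fixed by $\theta$ is called *even*. As in [MS], we write $\operatorname{Ad}_u(a)=u^*au$, so that $\operatorname{Ad}_u\circ\operatorname{Ad}_v=\operatorname{Ad}_{vu}$.

A pure state $\omega$ is *σ-local* if $\omega\circ\sigma=\omega\circ\operatorname{Ad}_u$ for some unitary $u\in\mathcal A$. If $\omega$ is also $\theta$-invariant, its *Majorana number* is
$$\mathcal N_\sigma(\omega)=\omega(u^*\theta(u)).$$
Lemma 1 below shows that this is a sign and does not depend on $u$.

A *symmetric local automorphism path* is a point-norm continuous path of automorphisms $(\alpha_t)_{t\in[0,1]}$, together with a norm-continuous path of even unitaries $v_t$, such that
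$$\alpha_0=\mathrm{id},\qquad v_0=1,\qquad \alpha_t\circ\theta=\theta\circ\alpha_t,\qquad \alpha_t\circ\sigma\circ\alpha_t^{-1}\circ\sigma^{-1}=\operatorname{Ad}_{v_t}.$$

**Theorem** (Mazhar–Shapiro [MS, Theorem 4.8 and Corollary 4.9]). *Let $\omega_1,\omega_2$ be pure, $\theta$-invariant, σ-local states on $\mathcal A$. The following are equivalent.*

*(a) $\mathcal N_\sigma(\omega_1)=\mathcal N_\sigma(\omega_2)$.*

*(b) There is a symmetric local automorphism path with $\omega_2=\omega_1\circ\alpha_1$.*

### Previous work

Without symmetry, Powers [P] proved that the automorphisms of a UHF algebra act transitively on its pure states. This was extended to AF algebras by Bratteli [B], to wider classes by Futamura, Kataoka and Kishimoto [FKK], and to all separable simple C\*-algebras by Kishimoto, Ozawa and Sakai [KOS]. Ogata [O] proved a version with finite on-site symmetry for split states of spin chains. For the fermionic chain, σ-locality is strictly weaker than the split property [MS, Appendix B].

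To my knowledge, the only previous proof of the Theorem is the one in [MS]. It has three stages.

1. Each state is perturbed to one that is invariant under an outer action of $\mathbb Z_2^2$. The action depends on the value of the index.
2. An equivariant local adjustment lemma is proved. This uses simplicity of the fixed-point algebra, the theorem of [KOS] for that algebra, and the "row property" that [KOS] derive from Haagerup's work on amenability. It also uses Glimm's lemma, a perturbation lemma for Gram matrices, and Kadison transitivity with norm control.
3. The approximate-intertwining induction of [KOS] is rerun with this lemma, and the initial perturbations are undone.

### What is new

The proof below replaces these stages by one exact extension lemma (Lemma 2) and one telescoping estimate. It needs no normalization of the states, no case distinction on the index, no outerness, and no homogeneity theorem. Beyond the GNS construction, Schur's lemma and finite-dimensional representation theory, it uses only the following textbook result, and uses it once.

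**Kadison's transitivity theorem** ([K]; see [M, Theorem 5.2.2]). *Let $\pi$ be an irreducible representation of a C\*-algebra $A$, let $K$ be a finite-dimensional subspace of its Hilbert space, and let $T$ be a self-adjoint operator on $K$. Then there is a self-adjoint $a\in A$ with $\pi(a)\psi=T\psi$ for all $\psi\in K$.*

The proof also gives a description of the path that is not in [MS].

**Addendum.** *If (a) holds, the path in (b) can be chosen as*
$$\alpha_t=\operatorname{Ad}_{w_t}\circ\beta^{(1)}_t\circ\beta^{(2)}_{-t},\qquad v_t=\sigma(w_t)^*w_t .$$
*Here $w_t$ is a norm-continuous path of even unitaries with $w_0=1$, and $\beta^{(1)},\beta^{(2)}$ are layers of disjointly supported symmetric gates, as defined in Section 2.*

The idea is as follows. When the indices agree, the two GNS spaces carry representations of the same increasing chain of *finite* groups. We rotate the two GNS vectors in turn, so that their expectations agree exactly on larger and larger groups. Truncating the rotations gives the two layers, and the truncation errors multiply to a unitary of $\mathcal A$.

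Several ingredients have precedents. Correcting two states alternately, by unitaries in relative commutants, is the classical strategy of [P, B, FKK]. Adjoining the symmetry implementers to the algebra is Ogata's idea [O], there in the form of twisted crossed products. The two computations of Section 3 are essentially in [MS] and are included for completeness.

## 2. Generators and layers

At each site choose an orthonormal basis of $\Xi$-fixed vectors $f$. List the elements $\sqrt2B(f)$ as $\gamma_1,\gamma_2,\dots$, giving odd labels to those on the left half-chain and even labels to those on the right. They are anticommuting self-adjoint unitaries that generate $\mathcal A$, and
$$\theta(\gamma_j)=-\gamma_j,\qquad \sigma(\gamma_j)=(-1)^j\gamma_j. \tag{1}$$

For a finite set $I$, the *monomial* $\gamma_I$ is the product of the $\gamma_j$, $j\in I$, in increasing order. Linear combinations of monomials are *polynomials*, and they are dense in $\mathcal A$. An even monomial anticommutes with the generators it contains and commutes with all the others.

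Let $(b_k)$ be self-adjoint polynomials in pairwise disjoint finite sets of generators, each $b_k$ fixed by $\theta$ and $\sigma$. The $b_k$ commute with one another, and any given polynomial commutes with all but finitely many of them. So the product
$$\beta_t=\prod_k\operatorname{Ad}_{\exp(itb_k)}\qquad(t\in\mathbb R)$$
reduces on each polynomial to a fixed finite product, and defines a one-parameter group of isometric \*-automorphisms of the polynomials. By density it extends to a point-norm continuous one-parameter group of automorphisms of $\mathcal A$, commuting with $\theta$ and $\sigma$. We call such a group a *layer*.

## 3. The index is a commutation sign

**Lemma 1.** *Let $\omega$ be pure, $\theta$-invariant and σ-local, with GNS representation $\pi$ and cyclic vector $\Omega$. Then $\mathcal N_\sigma(\omega)\in\{\pm1\}$ is independent of $u$. There are self-adjoint unitaries $\Theta$ and $S$ implementing $\theta$ and $\sigma$ in $\pi$, with*
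$$\Theta\Omega=\Omega,\qquad \Theta S=\mathcal N_\sigma(\omega)\,S\Theta .$$

*Proof.* Put
$$\Theta\pi(a)\Omega=\pi(\theta(a))\Omega,\qquad S\pi(a)\Omega=\pi(\sigma(a)u)\Omega.$$
Since $\omega\circ\theta=\omega=\omega\circ\operatorname{Ad}_u\circ\sigma$, these maps are isometric. They have dense range, so they extend to unitaries. These implement $\theta$ and $\sigma$, and $\Theta^2=1$.

By Schur's lemma, two unitaries implementing the same automorphism differ by a phase. So $S^2$ is a scalar, and we rescale $S$ to get $S^2=1$. For the same reason $\Theta S\Theta=\varepsilon S$ for a phase $\varepsilon$, which does not depend on the choice of the implementer $S$. Squaring gives $\varepsilon=\pm1$.

Finally, $\Theta S\Omega=\varepsilon S\Omega$, and $S\Omega$ is a multiple of $\pi(u)\Omega$. Hence
$$\varepsilon=\langle\pi(u)\Omega,\Theta\pi(u)\Omega\rangle=\omega(u^*\theta(u)).\qquad\square$$

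**Proof of (b) ⇒ (a).** Write $\alpha=\alpha_1$ and $v=v_1$, and let $\omega_1\circ\sigma=\omega_1\circ\operatorname{Ad}_u$. The commutator identity gives $\alpha\circ\sigma=\sigma\circ\operatorname{Ad}_{\sigma(v)}\circ\alpha$. Therefore
$$\omega_2\circ\sigma=\omega_1\circ\operatorname{Ad}_{\sigma(v)u}\circ\alpha=\omega_2\circ\operatorname{Ad}_{z},\qquad z=\alpha^{-1}(\sigma(v)u).$$
Since $\sigma(v)$ is even and $\alpha$ commutes with $\theta$, we have $z^*\theta(z)=\alpha^{-1}(u^*\theta(u))$. Applying $\omega_2=\omega_1\circ\alpha$ gives (a). $\square$

## 4. The extension lemma

From now on assume (a). For $s=1,2$, let $H_s$ be the GNS space of $\omega_s$, with $\Omega_s,\Theta_s,S_s$ as in Lemma 1. Regard $\mathcal A$ as an algebra of operators on $H=H_1\oplus H_2$, and put $\Theta=\Theta_1\oplus\Theta_2$ and $S=S_1\oplus S_2$.

Because the two indices agree, $\Theta S=\pm S\Theta$ on all of $H$. This is the only use of (a). Together with (1), it shows that the involutions $\Theta,S,\gamma_1,\gamma_2,\dots$ pairwise commute up to sign. Hence
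$$G_0=\{\pm1,\pm\Theta\},\qquad G_n=\{\pm\Theta^\mu S^\nu\gamma_I:\ \mu,\nu\in\{0,1\},\ I\subseteq\{1,\dots,n\}\}\quad(n\ge1)$$
is an increasing chain of finite groups of unitaries. Each of them preserves $H_1$ and $H_2$.

Let $\mathcal C_n$ be the algebra of elements of $\mathcal A$ that commute with $G_n$. These elements are even, and for $n\geq1$ they are also fixed by $\sigma$. A monomial in $\mathcal C_n$ is even and commutes with $\gamma_1,\dots,\gamma_n$, so it contains none of them.

Conjugation by $g\in G_n$ multiplies each monomial by a sign. Thus the average
$$E_n(a)=\frac1{|G_n|}\sum_{g\in G_n}g^*ag$$
is a contractive, \*-preserving projection of $\mathcal A$ onto $\mathcal C_n$, and it fixes or annihilates each monomial.

For unit vectors $\xi,\eta\in H$, write
$$\xi\sim_n\eta\quad\text{if}\quad\langle\xi,g\xi\rangle=\langle\eta,g\eta\rangle\ \text{ for all }g\in G_n .$$

**Lemma 2.** *Let $m>n\ge0$ and $s\in\{1,2\}$. Let $\xi\in H_s$ and $\eta\in H$ be unit vectors with $\xi\sim_n\eta$. Then there is a self-adjoint $h\in\mathcal C_n$ with $e^{ih}\xi\sim_m\eta$.*

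*Proof.* **Step 1: there is a unit vector $\zeta\in H_s$ with $\zeta\sim_m\eta$.** Consider the self-adjoint unitaries
$$p_j=i\gamma_j\gamma_{j+2m}\quad(1\le j\le m),\qquad q=i\gamma_{3m+1}\gamma_{3m+2},\qquad r=\gamma_{3m+3}.$$
They involve disjoint sets of generators and only $r$ is odd, so they commute. Let $\chi\in H_s$ be a common unit eigenvector.

By (1), every $g=\pm\Theta^\mu S^\nu\gamma_I$ in $G_m\setminus\{\pm1\}$ anticommutes with one of them:

- with $p_j$, if $I$ contains some $j$;
- with $q$, if $I=\emptyset$ and $\nu=1$;
- with $r$, if $g=\pm\Theta$.

Hence the state $\tau(x)=\langle\chi,x\chi\rangle$ vanishes on $G_m\setminus\{\pm1\}$.

It follows that $\tau$ is a faithful trace on the finite-dimensional C\*-algebra $M=\operatorname{span}G_m$. It is a trace because it is a class function on $G_m$. It is faithful because representatives of $G_m/\{\pm1\}$ span $M$ and are orthonormal for the form $\tau(x^*y)$.

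The state that $\eta$ defines on $M$ therefore has a density: there is a positive $\rho\in M$ with $\langle\eta,x\eta\rangle=\tau(\rho x)$ for all $x\in M$. Put $\zeta=\rho^{1/2}\chi\in H_s$. Then
$$\langle\zeta,x\zeta\rangle=\tau(\rho^{1/2}x\rho^{1/2})=\langle\eta,x\eta\rangle\qquad(x\in M).$$

**Step 2: rotating $\xi$ to $\zeta$.** Let $K_\xi=\operatorname{span}G_n\xi$ and $K_\zeta=\operatorname{span}G_n\zeta$. Their sum $K$ is a finite-dimensional $G_n$-invariant subspace of $H_s$.

Since $\xi\sim_n\eta\sim_n\zeta$, the rule $g\xi\mapsto g\zeta$ preserves inner products. It defines a unitary $K_\xi\to K_\zeta$ intertwining $G_n$. The representations of $G_n$ on $K\ominus K_\xi$ and $K\ominus K_\zeta$ then have equal characters, so they are unitarily equivalent too. Adding the two intertwiners gives a unitary $R$ on $K$ that commutes with $G_n$ and sends $\xi$ to $\zeta$.

Write $R=e^{iT}$, where $T$ is a self-adjoint function of $R$. Then $T$ also commutes with $G_n$ on $K$. As $\mathcal A$ acts irreducibly on $H_s$, Kadison's theorem gives a self-adjoint $a\in\mathcal A$ that agrees with $T$ on $K$.

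Put $h=E_n(a)\in\mathcal C_n$. For $\psi\in K$ and $g\in G_n$ we have $g^*ag\psi=g^*Tg\psi=T\psi$. So $h$ also agrees with $T$ on $K$, and $e^{ih}\xi=R\xi=\zeta\sim_m\eta$. $\square$

## 5. Proof of (a) ⇒ (b) and of the Addendum

**Alternating rotations.** Put $\xi_{-1}=\Omega_1$, $\xi_0=\Omega_2$, $n_0=0$ and $n_1=1$. Both vectors are fixed by $\Theta$, so $\xi_{-1}\sim_{n_0}\xi_0$.

At step $k\ge1$ we are given integers $n_{k-1}<n_k$ and unit vectors $\xi_{k-2}\sim_{n_{k-1}}\xi_{k-1}$, one in each of $H_1,H_2$. We make three choices.

1. By Lemma 2, choose a self-adjoint $h_k\in\mathcal C_{n_{k-1}}$ such that
$$\xi_k:=e^{ih_k}\xi_{k-2}\ \sim_{n_k}\ \xi_{k-1}. \tag{2}$$
2. If $k=1$, put $b_1=0$. If $k\ge2$, approximate $h_k$ by a self-adjoint polynomial and apply $E_{n_{k-1}}$. This gives a self-adjoint linear combination $b_k$ of monomials in $\mathcal C_{n_{k-1}}$ with
$$\|h_k-b_k\|\le2^{-k}. \tag{3}$$
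3. Choose $n_{k+1}>n_k$ larger than the label of every generator occurring in $b_k$.

By (2), the induction continues.

Every $b_k$ is fixed by $\theta$ and $\sigma$, because $b_1=0$ and $n_{k-1}\geq1$ for $k\ge2$. Moreover, $b_k$ involves only the $\gamma_j$ with $n_{k-1}<j\le n_{k+1}$. These intervals are disjoint for distinct $k$ of the same parity. So the $b_k$ with $k$ odd define a layer $\beta^{(1)}$, and those with $k$ even define a layer $\beta^{(2)}$.

**The truncation errors are inner.** Fix $s\in\{1,2\}$. For $k=s,s+2,s+4,\dots$ and $t\in[0,1]$, define even unitaries
$$U_k(t)=e^{ith_k}e^{ith_{k-2}}\cdots e^{ith_s},\qquad V_k(t)=e^{itb_k}e^{itb_{k-2}}\cdots e^{itb_s},\qquad W_k(t)=V_k(t)^*U_k(t).$$
For $k>s$,
$$W_k(t)-W_{k-2}(t)=V_k(t)^*\big(e^{ith_k}-e^{itb_k}\big)U_{k-2}(t).$$
This has norm at most $2^{-k}$, by (3) and the inequality $\|e^{ix}-e^{iy}\|\le\|x-y\|$ for self-adjoint $x,y$. Hence $W_k(t)$ converges, uniformly in $t$, to a norm-continuous path of even unitaries $w^{(s)}_t\in\mathcal A$ with $w_0^{(s)}=1$.

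**The two limit states agree.** Let $a$ be a polynomial. We have $\xi_k=V_k(1)W_k(1)\Omega_s$, and $V_k(1)^*aV_k(1)=\beta^{(s)}_1(a)$ for large $k\equiv s\pmod 2$. Therefore
$$\langle\xi_k,a\xi_k\rangle\longrightarrow\big(\omega_s\circ\operatorname{Ad}_{w^{(s)}_1}\circ\beta^{(s)}_1\big)(a)\qquad\text{as }k\to\infty\text{ with }k\equiv s \pmod 2 .$$
For large $k$ the polynomial $a$ lies in $\operatorname{span}G_{n_k}$, so (2) gives $\langle\xi_k,a\xi_k\rangle=\langle\xi_{k-1},a\xi_{k-1}\rangle$. The limits along odd and even $k$ are thus equal. By density of the polynomials,
$$\omega_1\circ\operatorname{Ad}_{w^{(1)}_1}\circ\beta^{(1)}_1=\omega_2\circ\operatorname{Ad}_{w^{(2)}_1}\circ\beta^{(2)}_1. \tag{4}$$

**The path.** Put $\beta_t=\beta^{(1)}_t\circ\beta^{(2)}_{-t}$ and $w_t=\beta_t(w^{(2)}_t)^*\,w^{(1)}_t$. The path $\beta_t$ is point-norm continuous and commutes with $\theta$ and $\sigma$. Consequently $w_t$ is a norm-continuous path of even unitaries with $w_0=1$. Define
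$$\alpha_t=\big(\operatorname{Ad}_{w^{(1)}_t}\circ\beta^{(1)}_t\big)\circ\big(\operatorname{Ad}_{w^{(2)}_t}\circ\beta^{(2)}_t\big)^{-1}=\operatorname{Ad}_{w_t}\circ\beta_t .$$
This path is point-norm continuous, starts at the identity and commutes with $\theta$. By (4), $\omega_1\circ\alpha_1=\omega_2$. Since $\beta_t$ commutes with $\sigma$,
$$\alpha_t\circ\sigma\circ\alpha_t^{-1}\circ\sigma^{-1}=\operatorname{Ad}_{w_t}\circ\operatorname{Ad}_{\sigma(w_t)^*}=\operatorname{Ad}_{v_t},\qquad v_t=\sigma(w_t)^*w_t .$$
The unitaries $v_t$ are even and norm-continuous in $t$, and $v_0=1$. This proves the Theorem and the Addendum. $\blacksquare$

## 6. Remarks on scope

The lengths of the blocks $(n_{k-1},n_{k+1}]$ are not controlled. The Addendum therefore does not say that the states are related by an evolution with a short-range generator, and the Theorem does not require this.

On the way to the Theorem, [MS, Lemma 4.6] establishes equivariant homogeneity for outer finite-group actions on general simple separable unital C\*-algebras. We neither use nor reprove that auxiliary statement. Our argument relies on the generators (1).
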